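\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[The $p$-form spectrum of the Heisenberg group]{The $p$-form spectrum of the Heisenberg group for every left-invariant metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58J50; Secondary 22E25, 43A80, 82B23}
\keywords{Hodge Laplacian, Heisenberg group, Bethe ansatz, spectral theory}

\begin{abstract}
The eigenvalues of the Laplacian on $p$-forms on the Heisenberg group $H^{2n+1}$, in an irreducible unitary representation, are known when the left-invariant metric is also $U(n)$-invariant.

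Here they are determined, with multiplicities, for every left-invariant metric and all $n$ and $p$. They are read off from the solutions of an explicit system of $2n$ quadratic equations, and in general they cannot be expressed by radicals. The proof constructs eigenforms by a Bethe ansatz and shows that no eigenvalue is missed. The $p$-form spectrum of every compact Riemannian Heisenberg manifold follows.
\end{abstract}

\maketitle

\section{Introduction}

The large time behaviour of the heat operator on a nilpotent Lie group, and the spectrum of its compact quotients, are both governed by the eigenvalues of the Laplacian in the irreducible unitary representations of the group. On forms these eigenvalues are hard to find, because the Laplacian couples the components of a form.

For any left-invariant metric on the Heisenberg group $H=H^{2n+1}$, the Lie algebra has an orthonormal basis $X_1,Y_1,\dots,X_n,Y_n,W$ whose non-zero brackets are
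\[ [X_j,Y_j]=\mu_jW,\qquad 0<\mu_1\le\dots\le\mu_n . \]
For real $k\ne0$, let $\pi_k$ be the irreducible unitary representation in which $W$ acts as $ik$. We write $\triangle_p(k)$ for the Laplacian on $p$-forms in $\pi_k$.

Schubert \cite[Theorem 7.1]{schubert} listed the eigenvalues of $\triangle_p(k)$ when $\mu_1=\dots=\mu_n=1$, in general without multiplicities. From this he calculated the Novikov-Shubin invariants of $H$, for which Lott \cite{lott} had found bounds. For the same metric, M\"uller, Peloso and Ricci \cite{mpr} split the $L^2$ forms into finitely many subspaces, on each of which the Laplacian is equivalent to an explicit scalar operator. Both solutions rest on the symmetry under $U(n)$, which reduces the problem to matrices of bounded size. For a general metric only a torus of symmetries remains, and the matrices have size $\binom{2n+1}{p}$. Gordon and Wilson \cite{gw} found the spectrum on functions for all these metrics, but we know of no earlier solution for forms.

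Our main result, Theorem \ref{T:main}, removes the restriction on the metric. By Hodge duality we may take $p\le n$. For a multi-index $\gamma\in\Z_+^n$, where $\Z_+=\{0,1,\dots\}$, put
\begin{equation}\label{E:param}
\kappa=k^2,\qquad a_j=k^2\mu_j^2,\qquad b_j=(2\gamma_j+1)\abs{k}\mu_j .
\end{equation}
For generic values of $\kappa,a_j,b_j$, the eigenvalues on coexact $p$-forms turn out to be the numbers $\kappa+\sum_jb_j+x_1+\dots+x_p$, where
\begin{equation}\label{E:bethe}
\sum_{j=1}^n\frac{a_j(x_i+b_j)}{x_i^2-a_j}-\sum_{l\ne i}\frac{x_l^2}{x_i+x_l}=\kappa,
\qquad i=1,\dots,p .
\end{equation}
These equations become singular for special values, so we replace them by a polynomial system. For a Laurent polynomial $f(s)$, write $\check f(s)=f(-s)$ and $[f]_+=(f+\check f)/2$. Define
\begin{equation}\label{E:PR}
P(s)=\prod_{j=1}^n(1-a_js^2),\qquad
R(s)=P(s)\sum_{j=1}^n\frac{a_jb_js^2}{1-a_js^2}.
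\end{equation}
The unknowns are the $2n$ coefficients of the polynomials
\begin{equation}\label{E:yz}
y(s)=1+\sum_{i=1}^py_is^i,\qquad z(s)=1+\sum_{i=2}^{2n+1-p}z_is^i ,
\end{equation}
and the equations are
\begin{equation}\label{E:system}
[yz]_+=P,\qquad
\Bigl[yz'-y'z-\frac{yz}{s}\Bigr]_+=2R-2(\kappa+y_1)P+2\kappa\,y\check y .
\end{equation}
The constant terms agree automatically, so these are $2n$ equations of degree at most two. We prove that they always have exactly $\binom{2n}{p}$ solutions, counted with multiplicity. As $\gamma$ varies, the numbers
\[ k^2+\abs{k}\sum_{j=1}^n(2\gamma_j+1)\mu_j+y_1 \]
are precisely the eigenvalues of $\triangle_p(k)$ on coexact forms, with their multiplicities. No assumption is made on $\mu$, $k$ or $\gamma$.

An example on $H^7$ shows that there is no formula in radicals, such as exists for the standard metric. In the last section we obtain the $p$-form spectrum of every compact quotient of $H$. The Novikov-Shubin invariants do not depend on the metric, so they keep the values found in \cite{schubert}. One part of Schubert's theorem is extended only partially: we single out the lowest eigenvalue in the list only for $p=0,1,n$ (Remark \ref{R:lowest}).

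Several ideas in the proof come from earlier work. The invariant subspaces of Section \ref{S:blocks} are a regrouping of those in \cite{schubert}, and coexact forms are described by their horizontal parts in \cite{mpr}. The eigenvectors of Section \ref{S:bethe} are modelled on the Bethe ansatz for Gaudin's Hamiltonians \cite{gaudin}, and on its $\mathfrak{osp}(1|2)$ version due to Kulish and Manojlovi\'c \cite{km}. Replacing Bethe equations by the fibres of a finite map of Wronskian type is the strategy of Mukhin, Tarasov and Varchenko \cite{mtv}; see also \cite{clv}. No theorem about integrable systems is assumed below.

\section{The Laplacian in terms of horizontal forms}\label{S:horizontal}

Changing the signs of $W$ and of all the $Y_j$ is an isometric automorphism, so we may assume $k>0$. Let $\xi^j,\eta^j,\theta$ be the dual basis of $1$-forms, so that $d\theta=-\sum_j\mu_j\,\xi^j\wedge\eta^j$. Our forms have coefficients in the smooth vectors of $\pi_k$. A form is \emph{horizontal} if it does not involve $\theta$. On horizontal forms define
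\[ D\alpha=\sum_{j=1}^n\bigl(\xi^j\wedge\pi_k(X_j)\alpha+\eta^j\wedge\pi_k(Y_j)\alpha\bigr). \]
The commutation relations give $D^2\alpha=-ik\,d\theta\wedge\alpha$. For horizontal $\alpha,\beta$ we have
\begin{equation}\label{E:d}
d(\alpha+\theta\wedge\beta)=D\alpha+d\theta\wedge\beta+\theta\wedge(ik\alpha-D\beta).
\end{equation}

\begin{lemma}\label{L:T}
Let $M=\bigoplus_pM^p$ be a finite-dimensional space of horizontal forms preserved by $D$ and $D^*$. Then $V=M\oplus\theta\wedge M$ is preserved by $d$ and $d^*$, and has no cohomology. The map $\chi\mapsto\chi-\frac ik\,\theta\wedge D^*\chi$ is an isomorphism from $M^p$ onto the coexact $p$-forms in $V$. Under it, the Laplacian corresponds to
\begin{equation}\label{E:T}
T=k^2+DD^*+D^*D+k^{-2}D^*D^2D^* .
\end{equation}
\end{lemma}

\begin{proof}
Put $\iota\varphi=D\varphi+ik\,\theta\wedge\varphi$ and $\rho(\alpha+\theta\wedge\beta)=\alpha+\frac ikD\beta$. Then \eqref{E:d} says that $d=\iota\rho$, so $d$ and $d^*$ preserve $V$. The map $\iota$ is injective, $\rho$ is surjective, and $\ker\rho=\operatorname{Im}\iota$. Hence there is no cohomology, and $\rho^*$, which is the map in the statement, is an isomorphism onto $(\ker d)^\perp$. Finally,
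\[ d^*d\,\rho^*=\rho^*(\iota^*\iota)(\rho\rho^*)=\rho^*(k^2+D^*D)(1+k^{-2}DD^*)=\rho^*T. \qedhere \]
\end{proof}

\section{Invariant subspaces}\label{S:blocks}

The horizontal forms are a graded tensor product of $n$ factors, one for each pair $X_j,Y_j$, and $D$ is a sum of odd operators acting on the separate factors. Consider one factor. We drop the index $j$ and put $\nu=k\mu$.

There is an orthonormal basis $\psi_0,\psi_1,\dots$ of the representation space of this factor such that $X$ and $Y$ act as $i\sqrt{\nu/2}\,(A^*+A)$ and $\sqrt{\nu/2}\,(A^*-A)$, where $A\psi_m=\sqrt m\,\psi_{m-1}$. In terms of the orthonormal $1$-forms $\tau=(i\xi+\eta)/\sqrt2$ and $\tau'=(i\xi-\eta)/\sqrt2$,
\[ D\alpha=\sqrt\nu\,(\tau\wedge A^*\alpha+\tau'\wedge A\alpha). \]
For $\gamma\ge1$, let $M_\gamma$ be the span of
\begin{equation}\label{E:basis}
\psi_\gamma,\qquad \psi_{\gamma+1}\tau,\qquad \psi_{\gamma-1}\tau',\qquad \psi_\gamma\,\tau\wedge\tau'.
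\end{equation}
Define $M_0$ in the same way, with $\psi_0\tau$ in place of the missing third vector. These spaces are preserved by $D$ and $D^*$, and their orthogonal sum is the whole factor.

For $\gamma\in\Z_+^n$, set $M_\gamma=M_{\gamma_1}\otimes\dots\otimes M_{\gamma_n}$ and $V_\gamma=M_\gamma\oplus\theta\wedge M_\gamma$. Then $\dim M_\gamma^p=\binom{2n}{p}$, and $\triangle_p(k)$ is the orthogonal sum of its restrictions to the $p$-forms in the $V_\gamma$. We need a version of $M_\gamma$ in which the parameters are arbitrary complex numbers.

\begin{definition}
For $a,b\in\C$, let $\M(a,b)$ have basis $v,e,f,w$, of degrees $0,1,1,2$. Define $D$ and $D^*$ on it by the first two rows of the table
\begin{equation}\label{E:table}
\begin{array}{c|cccc}
 & v & e & f & w\\ \hline
D & e & w & bw & 0\\
D^* & 0 & bv & av & f\\
K=D^2 & w & 0 & 0 & 0\\
F=D^*K-KD^* & f & -bw & -aw & 0\\
N=DD^*+D^*D-b & 0 & f & ae & 0
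\end{array}
\end{equation}
(the other rows follow, and the star is now only notation). For $a,b\in\C^n$, let $\M=\M(a,b)$ be the graded tensor product of the $\M(a_j,b_j)$. On $\M$, each of $D,D^*,K,F,N$ denotes the sum of the corresponding operators on the factors. For $\kappa\ne0$ put
\[ S=N+\kappa^{-1}D^*KD^* . \]
\end{definition}

Odd operators on different factors anticommute. Therefore $K=D^2$, $F=D^*K-KD^*$ and $N=DD^*+D^*D-\sum_jb_j$ hold on $\M$.

\begin{lemma}\label{L:model}
For the parameters \eqref{E:param}, the operator $T$ on $M_\gamma^p$ and the operator $\kappa+\sum_jb_j+S$ on $\M^p$ have the same characteristic polynomial.
\end{lemma}

\begin{proof}
On a single factor, the map
\begin{equation}\label{E:map}
\begin{aligned}
v&\mapsto\psi_\gamma, &
e&\mapsto\nu^{1/2}\bigl(\sqrt{\gamma+1}\,\psi_{\gamma+1}\tau+\sqrt\gamma\,\psi_{\gamma-1}\tau'\bigr),\\
w&\mapsto-\nu\,\psi_\gamma\,\tau\wedge\tau', &
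f&\mapsto\nu^{3/2}\bigl(\sqrt{\gamma+1}\,\psi_{\gamma+1}\tau-\sqrt\gamma\,\psi_{\gamma-1}\tau'\bigr)
\end{aligned}
\end{equation}
commutes with $D$ and $D^*$. It is an isomorphism if $\gamma\ge1$. If $\gamma=0$, its kernel is spanned by $f-\nu e$, and a complement to its image is spanned by $\psi_0\tau$. Both of these vectors have degree one and are killed by $D$ and $D^*$.

Taking tensor products, $\M$ has a filtration preserved by $D$ and $D^*$ whose associated graded space is isomorphic to $M_\gamma$, compatibly with $D$, $D^*$ and the degree. Both operators in the lemma are given by the expression \eqref{E:T}.
\end{proof}

\section{Construction of eigenvectors}\label{S:bethe}

Fix complex numbers $x_1,\dots,x_p$ with $x_i^2\ne a_j$ for all $i,j$, and $x_i+x_l\ne0$ for $i\ne l$. Let $\Lambda$ be the exterior algebra on generators $\epsilon_1,\dots,\epsilon_p$, and let $\partial_i$ be the odd derivation with $\partial_i\epsilon_l=\delta_{il}$. Put $\partial=\sum_i\partial_i$ and $\partial'=\sum_ix_i\partial_i$.

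\begin{definition}
Let
\[ g_j(x)=\frac{a_j(x+b_j)}{x^2-a_j},\qquad G=\sum_{j=1}^ng_j,\qquad
c_j(x,x')=\frac{g_j(x)+x-g_j(x')-x'}{x+x'} . \]
Define a linear map $\Psi_j:\Lambda\to\M(a_j,b_j)$, vanishing in degrees greater than two, by
\[ \Psi_j(1)=v,\qquad \Psi_j(\epsilon_i)=\frac{a_je+x_if}{x_i^2-a_j},\qquad
\Psi_j(\epsilon_i\epsilon_l)=c_j(x_i,x_l)\,w . \]
Let $\sigma:\Lambda\to\Lambda^{\otimes n}$ be the homomorphism of graded algebras with $\sigma(\epsilon_i)=\sum_j\epsilon_i^{(j)}$, where the superscript indicates the factor. Set
\[ \Psi=(\Psi_1\otimes\dots\otimes\Psi_n)\,\sigma:\Lambda\to\M . \]
\end{definition}

\begin{lemma}\label{L:offshell}
The following identities hold on $\Lambda$:
\begin{align}
D^*\Psi&=\Psi\sum_i\Bigl(G(x_i)-\sum_{l\ne i}\frac{x_l^2}{x_i+x_l}\,\epsilon_l\partial_l\Bigr)\partial_i,\label{E:off1}\\
N\Psi&=\Psi\sum_ix_i\epsilon_i\partial_i-F\Psi\partial-K\Psi\partial\partial'.\label{E:off2}
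\end{align}
\end{lemma}

\begin{proof}
For $n=1$ these are identities between rational functions of at most three of the $x_i$, and they are proved in Appendix \ref{A:one}. For general $n$, apply that case in the $j$th factor, compose with $\sigma$ and sum over $j$. The result follows from the relations $\partial_i^{(j)}\sigma=\sigma\partial_i$ and $\sum_j\epsilon_l^{(j)}\sigma=\sigma\epsilon_l$.
\end{proof}

\begin{lemma}\label{L:eigen}
Suppose that $x_1^2,\dots,x_p^2,a_1,\dots,a_n$ are distinct and non-zero, that $p\le n$, and that \eqref{E:bethe} holds. Then $\chi=\Psi(\epsilon_1\cdots\epsilon_p)$ is non-zero, and $S\chi=(x_1+\dots+x_p)\chi$.
\end{lemma}

\begin{proof}
Write $\epsilon=\epsilon_1\cdots\epsilon_p$ and $\varphi=\Psi\partial\epsilon$. By \eqref{E:bethe}, equation \eqref{E:off1} takes the form
\[ D^*\Psi=\Psi\Bigl(\kappa\partial+\sum_{i\ne l}\frac{x_l^2}{x_i+x_l}(1-\epsilon_l\partial_l)\partial_i\Bigr). \]
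The operator $1-\epsilon_l\partial_l$ projects onto the monomials which do not contain $\epsilon_l$. So $D^*\chi=\kappa\varphi$, and since $\partial^2=0$,
\[ D^*\varphi=\Psi\sum_{i\ne l}\frac{x_l^2}{x_i+x_l}\,\partial_i\partial_l\epsilon
=\Psi\sum_{i<l}(x_l-x_i)\,\partial_i\partial_l\epsilon=\Psi\partial\partial'\epsilon . \]
Now \eqref{E:off2} gives
\[ \Bigl(\sum_ix_i-N\Bigr)\chi=F\varphi+KD^*\varphi=D^*K\varphi=\kappa^{-1}D^*KD^*\chi . \]
The coefficient of $e^{\otimes p}\otimes v^{\otimes(n-p)}$ in $\chi$ is $\det\bigl(a_j/(x_i^2-a_j)\bigr)_{i,j\le p}$. This is non-zero by Cauchy's formula.
\end{proof}

\section{A system of quadratic equations}\label{S:system}

We now show that there are enough of these eigenvectors, and that \eqref{E:system} controls their degenerations. Fix $0\le p\le n$, and write
\[ \Omega(y,z)=\Bigl[yz'-y'z-\frac{yz}{s}\Bigr]_+=\sum_{i+j\ \mathrm{odd}}(j-i-1)\,y_iz_j\,s^{i+j-1}. \]
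Adding a multiple of $s\check y$ to $z$ changes neither $[yz]_+$ nor $\Omega(y,z)$.

Given $\kappa$ and polynomials $y,z$ as in \eqref{E:yz}, we can read \eqref{E:system} as the \emph{definition} of $P$ and $R$. They are then even polynomials of degree at most $2n$, with $P(0)=1$ and $R(0)=0$. Taking coefficients gives a polynomial map
\[ \Phi:\C^*\times\C^{2n}\to\C^*\times\C^{2n},\qquad(\kappa,y,z)\mapsto(\kappa,P,R), \]
whose fibres are the solution sets of \eqref{E:system}. The multiplicity of a solution is the dimension of the local algebra of the fibre at that point.

\begin{definition}
A point $(\kappa,y,z)$ is \emph{regular} if $y=\prod_{i=1}^p(1+x_is)$ and $P=\prod_{j=1}^n(1-a_js^2)$, where $x_1^2,\dots,x_p^2,a_1,\dots,a_n$ are distinct and non-zero. In that case \eqref{E:PR} determines numbers $b_1,\dots,b_n$.
\end{definition}

\begin{lemma}\label{L:regular}
The regular points form a dense Zariski open set. At a regular point \eqref{E:bethe} holds, and $y_1$ is an eigenvalue of $S$ on $\M^p(a,b)$.
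\end{lemma}

\begin{proof}
The set is open, so for the first claim we need only one point in it. Choose $x_i$ and $a_j$ as in the definition. Since $y$ and $\check y$ are coprime, $P=q_1y+q_2\check y$ for some polynomials $q_1,q_2$ of degree at most $2n-p$. Then $z=q_1+\check q_2$ satisfies $[yz]_+=P$ and $z(0)=1$. Subtracting a multiple of $s\check y$ puts $z$ in the form \eqref{E:yz}.

Now take any regular point and evaluate at $s=1/x_i$, where $\check y$ vanishes but $y$ and $P$ do not. The identity $yz+\check y\check z=2P$ and its derivative give $yz=2P$ and $y'z+yz'+(\check y)'\check z=2P'$ there. Hence, at this value of $s$,
\[ 2\Omega(y,z)=yz'-y'z-\frac{yz}s+(\check y)'\check z=2P'-4P\frac{y'}{y}-\frac{2P}{s}. \]
The second equation of \eqref{E:system} becomes
\[ \kappa=\Bigl(\frac RP-\frac{P'}{2P}\Bigr)+\Bigl(\frac{y'}y+\frac1{2s}-y_1\Bigr). \]
The first bracket equals $G(x_i)$ and the second equals $-\sum_{l\ne i}x_l^2/(x_i+x_l)$. This is \eqref{E:bethe}. Since $y_1=\sum_ix_i$, Lemma \ref{L:eigen} completes the proof.
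\end{proof}

The next lemma deals with three degenerate forms of the system at once.

\begin{lemma}\label{L:trivial}
Let $y,z$ be polynomials with $y(0)=1$ and $z'(0)=0$, and suppose that
\[ [yz]_+=c,\qquad\Omega(y,z)=c'+2\kappa\,y\check y \]
for constants $c,c',\kappa$. Assume either that $\kappa\ne0$, or that $c\ne0$ and $y_1=0$. Then $y=1$ and $z$ is constant.
\end{lemma}

\begin{proof}
Let $m=\deg y$. Subtract a multiple of $s\check y$ from $z$ to obtain a polynomial $\tilde z$ with no term in $s^{m+1}$. It is enough to show that $m=0$ and that $\tilde z$ is constant.

If $\tilde z=0$, then $c=0$, so $\kappa\ne0$ and $y\check y$ is constant. Otherwise let $l=\deg\tilde z$, so that $l\ne m+1$, and suppose that $l+m>0$. The first equation forces $l+m$ to be odd. Then $\Omega(y,\tilde z)$ has degree exactly $l+m-1$, which is not $2m$. This contradicts the second equation unless $\kappa=0$ and $(m,l)=(1,0)$. But in that case $y_1\ne0$, contrary to the assumption.
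\end{proof}

\begin{lemma}\label{L:finite}
The map $\Phi$ is finite.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the algebra of functions on the source generated by $\kappa^{\pm1}$ and the coefficients of $P$ and $R$. We first show that $y_1$ is integral over $\mathcal A$.

On $\M(a,b)$ define operators $D_m$, for $m\ge1$, by
\[ D_{2r}=\sum_ja_j^rD^{(j)},\qquad D_{2r+1}=\sum_ja_j^rF^{(j)}, \]
and put $L_m=D^*D_m+D_mD^*$. Writing $\deg_j$ for the degree in the $j$th factor, we find from \eqref{E:table} that
\[ L_{2r}=\sum_ja_j^r\bigl(b_j+N^{(j)}\bigr),\qquad L_{2r+1}=\sum_ja_j^{r+1}(1-\deg_j), \]
and that
\begin{gather*}
[N,D_l]=D_{l+1},\qquad[N,K]=0,\qquad[D^*,K]=D_1,\\
[L_m,D_l]=(-1)^mD_{m+l+1},\qquad[L_m,K]=D_1D_m+D_mD_1 .
\end{gather*}
The vector $\mathbf v=v^{\otimes n}$ is killed by $N$ and $D^*$. It is an eigenvector of $L_{2r}$ and $L_{2r+1}$, with eigenvalues $\sum_ja_j^rb_j$ (where $r\ge1$) and $\sum_ja_j^{r+1}$. These are Taylor coefficients of $R/P$ and $-sP'/2P$, so they are polynomials in the coefficients of $P$ and $R$. Also, every $D_m$ is a combination of $D_1,\dots,D_{2n}$ with coefficients polynomial in those of $P$.

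Apply to $\mathbf v$ the finitely many words of total degree $p$ in $K,D_1,\dots,D_{2n}$. Moving $N$, $D^*$ and the $L_m$ to the right by the relations above, we see that $S$ acts on these vectors through a fixed matrix $\hat S$, whose entries are polynomials in $\kappa^{-1}$ and the coefficients of $P$ and $R$.

If the $a_j$ are distinct and non-zero, then by Vandermonde's determinant each $D^{(j)}$ and $F^{(j)}$ is a combination of $D_1,\dots,D_{2n}$. Our vectors then span $\M^p$, so every eigenvalue of $S$ on $\M^p$ is an eigenvalue of $\hat S$. By Lemma \ref{L:regular}, $\det(y_1-\hat S)=0$ at all regular points, and hence everywhere. Thus $y_1$ is integral over $\mathcal A$.

Now give $\kappa$ weight $1$, and give $y_i$ and $z_i$ weight $i$. For $1\le r\le n$, the coefficients of $s^{2r}$ in $P$ and $R$ are homogeneous, of weights $2r$ and $2r+1$. By Lemma \ref{L:trivial}, these coefficients together with $\kappa$ and $y_1$ vanish simultaneously only at the origin of $\C^{2n+1}$. By the graded Nakayama lemma, the polynomial ring $\C[\kappa,y_i,z_i]$ is a finite module over the subalgebra which they generate. Inverting $\kappa$ and using the integrality of $y_1$ proves the lemma.
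\end{proof}

A finite map between smooth irreducible varieties of the same dimension is flat. So every fibre of $\Phi$ has $\deg\Phi$ points, counted with multiplicity. Moreover the monic polynomial
\begin{equation}\label{E:Pi}
\Pi(t)=\prod_{\Phi^{-1}(\kappa,P,R)}(t-y_1),
\end{equation}
which is the characteristic polynomial of multiplication by $y_1$, depends polynomially on $\kappa^{\pm1}$, $P$ and $R$.

\begin{lemma}\label{L:degree}
The degree of $\Phi$ is $\binom{2n}{p}$, and for generic $(\kappa,P,R)$ the roots of $\Pi$ are distinct.
\end{lemma}

\begin{proof}
We let $\kappa$ tend to infinity. Put $u=1/\kappa$ and $z=1+\kappa\zeta$. After multiplication by $u$, the system \eqref{E:system} reads
\begin{equation}\label{E:u}
[y(u+\zeta)]_+=uP,\qquad\Omega(y,u+\zeta)=2(y\check y-P)+2u(R-y_1P),
\end{equation}
which also makes sense for $u=0$. For $u=0$ its solutions form the fibre over $(0,2P)$ of the map
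\[ \Phi_0:(y,\zeta)\mapsto\bigl([y\zeta]_+,\ 2y\check y-\Omega(y,\zeta)\bigr). \]
Give $y_i$ weight $i$ and $\zeta_i$ weight $i-1$. The variables then have weights $1,\dots,p$ and $1,\dots,2n-p$. The coefficients of $s^2,\dots,s^{2n}$ in the two components of $\Phi_0$ are homogeneous, of weights $1,3,\dots,2n-1$ and $2,4,\dots,2n$. By Lemma \ref{L:trivial} (with $c=0$ and $\kappa=1$) they vanish simultaneously only at the origin. By the weighted B\'ezout theorem, $\Phi_0$ is finite of degree $(2n)!/(p!\,(2n-p)!)$.

Multiplicities of isolated solutions of a square system are conserved under perturbation. So for fixed $P,R$ and small $u$, the system \eqref{E:u} has $\binom{2n}p$ solutions near those for $u=0$. When $P=1$ and $R=0$, the origin is the only solution for every $u$, by Lemma \ref{L:trivial}. Therefore $\deg\Phi=\binom{2n}p$. It follows that, for any $P$ and $R$, \emph{all} the solutions of \eqref{E:u} converge to solutions for $u=0$, with the correct multiplicities.

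Next take $P=\prod_j(1-\nu_j^2s^2)$, where $\nu_1,\dots,\nu_n$ are linearly independent over $\mathbb Q$, and consider a solution for $u=0$. Write $y=UQ$, where $Q=\gcd(y,\check y)$ and $Q(0)=1$. Then $Q$ is even, and $U$ and $\check U$ are coprime. The first equation says that $\zeta=s\check UZ$ for an even polynomial $Z$, and $Z(0)=0$ because $\zeta$ has no linear term. The second equation becomes
\begin{equation}\label{E:factor}
U\check U\Bigl(Q^2-\frac s2\,(QZ'-Q'Z)\Bigr)=P .
\end{equation}
Thus $U=\prod_{j\in J}(1\pm\nu_js)$ for some set $J$, and $y_1=\sum_{j\in J}\pm\nu_j$. The value $y_1=\nu_1+\dots+\nu_p$ occurs for exactly one solution: it has $U=\prod_{j\le p}(1+\nu_js)$ and $Q=1$, and $Z$ is determined by \eqref{E:factor}.

This solution has multiplicity one. Indeed, in a first order deformation $y$ and $\check y$ still generate the unit ideal, so again $\zeta=s\check yZ$ and $y\check y(1-sZ'/2)=P$. As $P$ has simple roots, its factor $y$ cannot be deformed, and then neither can $Z$. So for this $P$ and large $\kappa$, the polynomial $\Pi$ has a simple root.

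The source of $\Phi$ is irreducible, so $\Pi$ is a power of the minimal polynomial of $y_1$ over the function field of the target. That minimal polynomial has regular coefficients, because $y_1$ is integral and the target is normal. The simple root just found shows that the exponent is one. Hence $\Pi$ is irreducible, and its discriminant is not identically zero.
\end{proof}

\section{The spectrum for a general metric}

We can now assemble the main result. When $p=0$, we put $y_1=0$.

\begin{theorem}\label{T:main}
Give $H^{2n+1}$ any left-invariant metric, with constants $\mu_1,\dots,\mu_n$. Let $k\ne0$ and $0\le p\le n$.
\begin{enumerate}
\item For every $\gamma\in\Z_+^n$, the system \eqref{E:system}, with the data \eqref{E:param} and \eqref{E:PR}, has exactly $\binom{2n}p$ solutions of the form \eqref{E:yz}, counted with multiplicity. The corresponding numbers
\[ E=k^2+\abs k\sum_{j=1}^n(2\gamma_j+1)\mu_j+y_1 \]
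are the eigenvalues of $\triangle_p(k)$ on the coexact $p$-forms in $V_\gamma$, with their multiplicities.
\item Denote this list by $\Sigma_p(k,\gamma)$, and let $\Sigma_{-1}(k,\gamma)$ be empty. The eigenvalues of $\triangle_p(k)$, and also those of $\triangle_{2n+1-p}(k)$, are given with multiplicity by
\[ \bigsqcup_{\gamma\in\Z_+^n}\bigl(\Sigma_p(k,\gamma)\sqcup\Sigma_{p-1}(k,\gamma)\bigr). \]
\item For $k>0$ and a regular solution, let $\chi\in M^p_\gamma$ be the image of $\Psi(\epsilon_1\cdots\epsilon_p)$ under \eqref{E:map}. Then $\chi-\frac ik\,\theta\wedge D^*\chi$ is a non-zero coexact eigenform with eigenvalue $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
The number of solutions is given by Lemmas \ref{L:finite} and \ref{L:degree}. Since $\Phi$ is finite, the image of the non-regular points is a proper closed subset of the target. The map $(a,b)\mapsto(P,R)$ defined by \eqref{E:PR} has dense image. So for generic $(\kappa,a,b)$, all solutions are regular and give $\binom{2n}p$ distinct values of $y_1$. By Lemma \ref{L:regular}, each is an eigenvalue of $S$ on $\M^p$, a space of dimension $\binom{2n}p$. Therefore
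\[ \det\bigl(t-S|_{\M^p(a,b)}\bigr)=\Pi(t) \]
for generic $(\kappa,a,b)$. Both sides are polynomials in $\kappa^{\pm1}$, $a$ and $b$, so they agree for all $\kappa\ne0$ and all $a,b$. Part (1) now follows from Lemmas \ref{L:T} and \ref{L:model}.

There are no harmonic forms in $V_\gamma$, and $d$ maps the coexact $(p-1)$-forms isomorphically onto the exact $p$-forms, commuting with the Laplacian. Together with the Hodge star, this gives (2).

By Lemmas \ref{L:T} and \ref{L:eigen}, for (3) we need only check that $\chi\ne0$. Consider its component along the product of the vectors $\psi_{\gamma_j+1}\tau$ for $j\le p$ and $\psi_{\gamma_j}$ for $j>p$. By \eqref{E:map}, this is a non-zero multiple of the Cauchy determinant $\det\bigl(1/(x_i-k\mu_j)\bigr)_{i,j\le p}$.
\end{proof}

\begin{remark}
For $p=n$, the coefficient of $s^{2n}$ in the second equation of \eqref{E:system} gives a second expression for the eigenvalue, $E=k^2y_n^2/(a_1\cdots a_n)$. For example, when $n=p=2$, eliminating $z$ leaves
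\begin{gather*}
y_1=\frac{\kappa y_2^2}{a_1a_2}-\kappa-b_1-b_2,\\
(y_2+a_1)(y_2+a_2)=y_1\bigl(a_1b_1+a_2b_2+(\kappa+y_1)(a_1+a_2)+\kappa(2y_2-y_1^2)\bigr),
\end{gather*}
which is a single equation of degree six in $y_2$.
\end{remark}

\begin{remark}
For $p=1$, equation \eqref{E:bethe} is $G(x)=\kappa$. So for generic parameters, and hence for all,
\begin{equation}\label{E:one}
\Pi(x)=\bigl(1-G(x)/\kappa\bigr)\prod_{j=1}^n(x^2-a_j).
\end{equation}
When every $\mu_j=1$ and $k>0$, the roots are $k$ and $-k$, each $n-1$ times, together with
\[ \tfrac n2\pm\bigl(\tfrac{n^2}4+(2\abs\gamma+n)k+k^2\bigr)^{1/2}, \]
in agreement with \cite{schubert}.

For other metrics there is no such formula. Take $n=3$, $\mu=(1,2,3)$, $k=1$ and $\gamma=(1,1,0)$. Then $E=13+x$, and
\[ \Pi(x)=(x+3)(x^5-17x^4-17x^3+149x^2+16x-156). \]
The quintic is irreducible modulo $7$, and modulo $3$ its irreducible factors are $x$, $x-1$, $x+1$ and $x^2+x+2$. Its Galois group therefore contains a $5$-cycle and a transposition, and is the full symmetric group. So five of the eigenvalues of $\triangle_1(1)$ on $V_\gamma$ cannot be expressed by radicals.
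\end{remark}

\begin{remark}\label{R:lowest}
The product of $\psi_0$ in the first $n-p$ factors and $\psi_0\tau$ in the last $p$ factors is killed by $D^*$. By \eqref{E:T} it is an eigenform, with eigenvalue
\[ k^2+\abs k(\mu_1+\dots+\mu_{n-p}). \]
This is clearly the lowest eigenvalue of $\triangle_p(k)$ when $p=0$. It is also the lowest when $p=n$, since $T=(k^2+D^*D)(1+k^{-2}DD^*)$ has no eigenvalue below $k^2$ in any degree. The same holds for $p=1$, because \eqref{E:one} is positive for $x<-\max_jb_j$. For equal $\mu_j$ it is the lowest for every $p\le n$, by \cite{schubert}. We expect this to be true for all metrics, but have not proved it for $2\le p\le n-1$.
\end{remark}

\section{Compact quotients}

Let $\Gamma$ be a lattice in $H$. Let $\ell$ be the length of the circle obtained by dividing the centre of $H$ by its intersection with $\Gamma$. Let $L$ be the projection of $\log\Gamma$ to the span of the $X_j$ and $Y_j$, and let $v_L$ be the covolume of this lattice.

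We use the standard decomposition of $L^2(\Gamma\backslash H)$; see \cite[Chapter 5]{cg} and \cite{gw}. It contains the character with differential $i\lambda$ once, for each horizontal covector $\lambda$ with $\lambda(L)\subset2\pi\Z$. The remaining summands are the $\pi_k$ with $0\ne k\in(2\pi/\ell)\Z$, and $\pi_k$ has multiplicity
\[ m_k=(\abs k/2\pi)^n\mu_1\cdots\mu_n\,v_L . \]

For $k\ne0$ and any $b\in\mathbb R^n$, put $C_p(t;k,b)=\Pi(t-k^2-\sum_jb_j)$, where \eqref{E:Pi} is formed with $\kappa=k^2$ and $a_j=k^2\mu_j^2$. Put $C_{-1}=1$.

\begin{corollary}\label{C:compact}
Let $0\le p\le n$. Then $C_p(t;k,b)$ is a polynomial in $t$, $k^2$ and $b$. For any left-invariant metric, the spectrum of the Laplacian on $p$-forms, or on $(2n+1-p)$-forms, on $\Gamma\backslash H$ consists of the following, with multiplicities:
\begin{enumerate}
\item $m_k$ copies of $\Sigma_p(k,\gamma)\sqcup\Sigma_{p-1}(k,\gamma)$, for each non-zero $k\in(2\pi/\ell)\Z$ and each $\gamma\in\Z_+^n$;
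\item the roots of $C_p(t;0,b)\,C_{p-1}(t;0,b)$, where $b_j=\lambda(X_j)^2+\lambda(Y_j)^2$, for each horizontal $\lambda$ with $\lambda(L)\subset2\pi\Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
The representations $\pi_k$ contribute (1), by Theorem \ref{T:main}. To treat the characters, identify the basis \eqref{E:basis} with $1,\tau,\tau',\tau\wedge\tau'$. On the $j$th factor we then have
\[ D1=r_+\tau+r_-\tau',\qquad D\tau=r_+\,\tau'\wedge\tau,\qquad D\tau'=r_-\,\tau\wedge\tau', \]
where $r_\pm=\sqrt{(b_j\pm k\mu_j)/2}$. These formulae, and the proofs of Lemmas \ref{L:T} and \ref{L:model}, remain valid for all real $b_j>k\mu_j>0$. So \eqref{E:d} defines a finite-dimensional complex whose Laplacian in degree $p$ has characteristic polynomial $C_pC_{p-1}$.

Fix positive $b_j$ and let $k\to0$. Then $D$ tends to exterior multiplication by $i\sum_j\sqrt{b_j}\,\xi^j$, and $d$ tends to the exterior derivative in the character with $\lambda=\sum_j\sqrt{b_j}\,\xi^j$. In particular the roots of $C_p$ stay bounded. Since $C_p$ is a polynomial in $t$, $b$ and $k^{\pm2}$, it contains no negative power of $k$.

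The Laplacian on $p$-forms in this character therefore has the characteristic polynomial in (2). By continuity this remains true when some $b_j$ vanish. Finally, rotations in the planes spanned by $X_j,Y_j$ are isometric automorphisms, and they bring any $\lambda$ into the form just considered.
\end{proof}

\appendix

\section{Proof of the identities for one factor}\label{A:one}

We prove Lemma \ref{L:offshell} for $n=1$. The index $j$ is omitted, and in this appendix $x,y,z$ stand for three of the numbers $x_i$. Since the identities are rational, we may assume all parameters to be generic. Put
\[ \phi(x)=\frac{ae+xf}{x^2-a},\qquad h(x)=g(x)+x=\frac{x^3+ab}{x^2-a}. \]
Both identities are trivial in degree zero. From \eqref{E:table},
\[ D^*\phi(x)=g(x)v,\qquad N\phi(x)=x\phi(x)-f,\qquad F\phi(x)=-g(x)w . \]
The first two of these are \eqref{E:off1} and \eqref{E:off2} in degree one. In degree two, \eqref{E:off2} reads
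\[ 0=(x+y)c(x,y)+g(y)-g(x)-(x-y), \]
which is the definition of $c$. In higher degrees every term of \eqref{E:off2} is zero.

It remains to prove \eqref{E:off1} in degrees two and three, since both sides vanish in higher degrees. Let $B$ be the symmetric function
\[ B(x,y)=ab+\frac{a(x^2+xy+y^2)-x^2y^2}{x+y}. \]
Clearing denominators shows that
\begin{equation}\label{E:B}
g(x)-\frac{y^2}{x+y}=\frac{B(x,y)}{x^2-a},\qquad
c(x,y)=\frac{(y-x)B(x,y)}{(x^2-a)(y^2-a)} .
\end{equation}
Hence
\[ \Bigl(g(x)-\frac{y^2}{x+y}\Bigr)\phi(y)-\Bigl(g(y)-\frac{x^2}{x+y}\Bigr)\phi(x)=c(x,y)f, \]
which is the identity in degree two.

In degree three we must show that
\[ \Theta=\sum_{\mathrm{cyclic}}\Bigl(g(x)-\frac{y^2}{x+y}-\frac{z^2}{x+z}\Bigr)c(y,z) \]
is zero. Regard $\Theta$ as a function of $x$. Its only possible finite poles are simple ones, at $x=\pm\sqrt a$, $x=-y$ and $x=-z$.

At $x=\nu$, where $\nu^2=a$, the residue of $\Theta$ is that of $g$ multiplied by
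\[ c(y,z)-\frac{B(y,z)}{(y^2-a)(z+\nu)}+\frac{B(y,z)}{(z^2-a)(y+\nu)}. \]
This vanishes by \eqref{E:B}. At $x=-y$ the residue is
\begin{align*}
&-y^2\bigl(c(y,z)+c(z,-y)\bigr)-\Bigl(g(z)-\frac{2y^2z}{z^2-y^2}\Bigr)\frac{2y^3}{y^2-a}\\
&\qquad=-\frac{2y^3}{z^2-y^2}\Bigl(h(z)-\frac{y^2z+ab}{y^2-a}\Bigr)-\frac{2y^3g(z)}{y^2-a}.
\end{align*}
The bracket on the last line equals $-g(z)(z^2-y^2)/(y^2-a)$, so this residue is zero too. As $\Theta$ is antisymmetric in $x,y,z$, the same holds at $x=-z$.

As $x\to\infty$, the three terms of $\Theta$ are $O(1)$, $x+O(1)$ and $-x+O(1)$. So $\Theta$ is independent of $x$. By antisymmetry it vanishes at $x=y$, and hence it is zero. \qed

\end{document}
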